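\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\mI}{\mathbf I}
\newcommand{\mM}{\mathbf M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\title{\bf Closed-Form Regularized Newton Method\\ with Optimal $\cO(1/k^{7/2})$ Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a regularized Newton method for convex functions with Lipschitz Hessians that solves exactly one linear system per iteration and converges globally at the optimal $\cO(1/k^{7/2})$ rate. All coefficients are explicit and the regularization is fixed before the system is solved, so there is no nonlinear subproblem, no search and no rejected step. The best known rates for methods of this kind were $\cO(1/k^2)$ and, given a bound on the distance to a solution, $\cO(1/k^3)$. Our method needs only the smoothness constant and does not assume bounded sublevel sets. Its new ingredient is a regularization term proportional to the cube root of the curvature observed along the momentum. We also remove the need for the smoothness constant by restarts, and prove that without momentum no rule for the regularization can give a rate better than $1/k^3$.
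\end{abstract}

\section{Introduction}

\textbf{Overview.} Global guarantees for Newton's method used to come at the price of a harder iteration, such as a cubic subproblem. Mishchenko~\cite{M} and Doikov and Nesterov~\cite{DN} showed that for the $\cO(1/k^2)$ rate this price is unnecessary: one linear system with an explicit regularization is enough. Doikov~\cite{D} recently reached $\cO(1/k^3)$ with an equally cheap iteration. The optimal rate of second-order methods, however, is $1/k^{7/2}$, and every method known to us that attains it solves a nonlinear subproblem or searches for its regularization by trial steps.

We show that the optimal rate is also available in closed form. The rest of this section describes the problem, the idea and the earlier work. Section~\ref{sec:theory} contains the theory, and Section~\ref{sec:practice} discusses the cost and the limitations of the method.

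\subsection{Background}
We consider the problem $\min_{x\in\R^n}f(x)$, where $f$ is convex and has a $2H$-Lipschitz Hessian. Let $x^*$ be a minimizer, $f^*=f(x^*)$ and $R=\|x^0-x^*\|$. The regularized Newton, or Levenberg--Marquardt, iteration is
\begin{equation}\label{eq:lm}
x^{k+1}=x^k-\bigl(\nabla^2f(x^k)+\lambda_k\mI\bigr)^{-1}\nabla f(x^k).
\end{equation}
Cubic Newton~\cite{NP} corresponds to the implicit choice $\lambda_k=H\|x^{k+1}-x^k\|$. The main theorem of~\cite{M} states that the explicit choice $\lambda_k=\sqrt{H\|\nabla f(x^k)\|}$ gives $f(x^k)-f^*=\cO(HD^3/k^2)$, up to an exponentially decaying term. Here $D$ bounds the size of the initial sublevel set, which is assumed finite and can be much larger than $R$.

The limit on any improvement is known~\cite{ASS}. For every deterministic method that queries $f$, $\nabla f$ and $\nabla^2f$, and every $k$, there is a problem of this class, in sufficiently high dimension, on which the error after $k$ queries is $\Omega(HR^3/k^{7/2})$.

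\subsection{Regularization and momentum}
Accelerated methods take a Newton step from an extrapolated point $y^k$. To reach the optimal rate, $\lambda_k$ should be at least $H$ times the length of this step, and on average not much larger. A closed-form method therefore has to predict the length of a step that it has not yet computed.

The gradient norm at $y^k$ is a poor predictor. A small displacement along a direction of high curvature makes the gradient large without making the Newton step long. We use instead the gradient at the previous Newton point $z^k$, together with the curvature met on the way to $y^k$,
\[
S_k=\ip{\nabla f(y^k)-\nabla f(z^k)}{y^k-z^k}.
\]
Regularization of order $\sqrt{H\|\nabla f(z^k)\|}+(H^2S_k)^{1/3}$ turns out to be always sufficient. The hard part is to show that it is not too large on average. We do not bound $S_k$ by the progress of iteration $k$. Instead, we wait until the iterates have moved past $y^k$ and use convexity to charge $S_k$ to the progress made in the meantime.

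\subsection{Related work}
\textbf{Closed-form methods.} Gradient regularization~\cite{M,DN} was extended to other smoothness classes in~\cite{DMN}. The closest result to ours is that of Doikov~\cite{D}, who adds momentum to~\eqref{eq:lm} and obtains the rate $\cO(HR^3/k^3)$ with a predetermined schedule that depends on $H$ and $R$. His method is simpler than ours and uses one gradient per iteration rather than two. For minimax problems, an optimal method with one linear system per iteration and no search is given in~\cite{JKJSM}.

\textbf{Optimal methods.} Nesterov~\cite{N} accelerated cubic Newton to $\cO(1/k^3)$, and Monteiro and Svaiter~\cite{MS} reached the optimal rate up to the logarithmic cost of a bisection. The logarithm was removed by Kovalev and Gasnikov~\cite{KG}, who use an inner loop of cubic steps, and by Carmon et al.~\cite{CHJJS}, who search over $\lambda_k$. Extensions to inexact Hessians appear in~\cite{CLLLZ,AADTGK}. The search in~\cite{CHJJS} is parameter-free and needs an essentially constant number of linear systems per iteration on average. Thus, we do not lower the order of the total number of systems. What is new is that this order is attained by an explicit formula, with no trial steps. Table~\ref{tab:comparison} summarizes the comparison.

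\textbf{Borrowed ideas.} Our sequences $x^k,y^k,v^k$ follow the contracting scheme used in~\cite{D}, with the momentum damping of~\cite{CHJJS}. Passing the error of the Newton model to the next linear system is the device of optimistic methods~\cite{JM,JKJSM}. Replacing $R$ by the distance travelled is inspired by~\cite{IHC}. The gradient term in $\lambda_k$, the limit on how fast it may decrease, and the idea of counting iterations through its logarithm are adapted from~\cite{M}. To our knowledge, the term $(H^2S_k)^{1/3}$ and its analysis are new.

\begin{table}[t]
\centering\small
\caption{Global rates for convex functions with Lipschitz Hessians. Absolute constants and exponentially decaying terms are omitted.}
\label{tab:comparison}
\begin{tabular}{llll}
\toprule
\textbf{Method}&\textbf{Rate}&\textbf{Step computed by}&\textbf{Input}\\
\midrule
Cubic Newton~\cite{NP}&$HD^3/k^2$&cubic subproblem&$H$\\
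Gradient regularization~\cite{M,DN}&$HD^3/k^2$&one linear system&$H$\\
Primal acceleration~\cite{D}&$HR^3/k^3$&one linear system&$H,R$\\
Kovalev and Gasnikov~\cite{KG}&$HR^3/k^{7/2}$&loop of cubic steps&$H,R$\\
Carmon et al.~\cite{CHJJS}&$HR^3/k^{7/2}$&search over $\lambda_k$&none\\
Algorithm~\ref{alg}&$HR^3/k^{7/2}$&one linear system&$H$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}
Our method is given in Algorithm~\ref{alg}, and our results are as follows.
\begin{enumerate}
\item The method converges at the optimal $\cO(HR^3/k^{7/2})$ rate with one linear system per iteration (Theorem~\ref{th:main}). It knows neither $R$ nor the number of iterations, and $f$ may have unbounded sublevel sets.
\item If $H$ is unknown, the same order of complexity is attained with logarithmically many restarts (Theorem~\ref{th:adaptive}).
\item No rule for choosing $\lambda_k$ in~\eqref{eq:lm} can give a rate better than $1/k^3$, so the update itself has to change (Theorem~\ref{th:lower}).
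\end{enumerate}

\begin{algorithm}[t]
\caption{Optimal Closed-Form Regularized Newton Method}
\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $x^0\in\R^n$ with $\nabla f(x^0)\ne0$, $H>0$
\State $z^0=u^0=v^0=x^0$, \ $A_0=R_0=0$, \ $t_0=1$
\For{$k=0,1,\dots$}
\State $y^k=x^k+\frac1{t_k}(v^k-x^k)$, \quad $S_k=\ip{\nabla f(y^k)-\nabla f(z^k)}{y^k-z^k}$
\State $\lambda_k=\max\bigl\{4\sqrt{H\|\nabla f(z^k)\|},\ 7(H^2S_k)^{1/3},\ \frac{\lambda_{k-1}}2,\ \frac{2t_k^2}{A_k}\bigr\}$ \Comment{First term only if $k=0$}
\State $z^{k+1}=y^k-\bigl(\nabla^2f(y^k)+\lambda_k\mI\bigr)^{-1}\bigl(\nabla f(y^k)+\frac{\lambda_k}{t_k}(v^k-u^k)\bigr)$ \Comment{One linear system}
\State $a_k=t_k/\lambda_k$, \quad $A_{k+1}=A_k+a_k$
\State $v^{k+1}=v^k+t_k(z^{k+1}-y^k)$, \quad $u^{k+1}=u^k-a_k\nabla f(z^{k+1})$
\State $x^{k+1}=(A_kx^k+a_kv^{k+1})/A_{k+1}$
\State $R_{k+1}=\max\{R_k,\|x^{k+1}-x^0\|\}$, \quad $t_{k+1}=8+(HA_{k+1}R_{k+1})^{2/7}$
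\EndFor
\end{algorithmic}
\end{algorithm}

\section{Convergence theory}\label{sec:theory}
We first show that the error after $k$ iterations is at most $R^2/(2A_k)$. Most of the work then goes into proving that $A_k$ grows like $k^{7/2}$.

\subsection{Notation and main assumption}
We write $a\lesssim b$, or $a=\cO(b)$, if $a\le Cb$ for an absolute constant $C$. The following assumption is in force throughout.

\begin{assumption}\label{as}
The function $f$ is convex, twice differentiable and has a minimizer $x^*$. For all $x,y\in\R^n$,
\begin{equation}\label{eq:grad}
\|\nabla f(y)-\nabla f(x)-\nabla^2f(x)(y-x)\|\le H\|y-x\|^2 .
\end{equation}
\end{assumption}
Inequality~\eqref{eq:grad} is the one assumed in~\cite{M}, and it holds if $\nabla^2f$ is $2H$-Lipschitz. Integrating it along a segment gives
\begin{equation}\label{eq:taylor}
\Bigl|f(x+w)-f(x)-\ip{\nabla f(x)}{w}-\tfrac12\ip{\nabla^2f(x)w}{w}\Bigr|\le\tfrac H3\|w\|^3 .
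\end{equation}
For any point $z$, we define the \emph{gap function} $\phi_z(x)=f(x)-f(z)-\ip{\nabla f(z)}{x-z}$. It is convex and nonnegative, has the same Hessian as $f$, and satisfies~\eqref{eq:taylor}.

For the iterates of Algorithm~\ref{alg}, we use the notation
\begin{gather*}
g^k=\nabla f(z^k),\qquad s^k=z^{k+1}-y^k,\qquad r_k=\|s^k\|,\qquad d^k=z^{k+1}-x^k,\\
e^k=v^k-u^k,\qquad \alpha_k=\frac{a_k}{A_{k+1}},\qquad \theta_k=t_k\alpha_k=\frac{t_k^2}{\lambda_kA_{k+1}} .
\end{gather*}
The sequences $A_k$, $R_k$ and $t_k$ are nondecreasing. The first iteration has $\theta_0=1$ and gives $x^1=v^1=z^1=y^1$ and $A_1=1/\lambda_0$. For $k\ge1$, we have $t_k\ge8$, and the last term in $\lambda_k$ ensures $\theta_k\le\frac12$ and $\alpha_k\le\frac1{16}$. The updates also give
\begin{equation}\label{eq:geom}
v^{k+1}=x^k+t_kd^k,\qquad x^{k+1}=x^k+\theta_kd^k .
\end{equation}
Finally, the linear system multiplied by $a_k$ reads $t_ks^k+e^k=-a_k(\nabla f(y^k)+\nabla^2f(y^k)s^k)$. Hence
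\begin{equation}\label{eq:error}
e^{k+1}=e^k+t_ks^k+a_kg^{k+1}=a_k\bigl(g^{k+1}-\nabla f(y^k)-\nabla^2f(y^k)s^k\bigr),
\end{equation}
so $e^{k+1}$ is the scaled error of the Newton model at iteration $k$.

\subsection{Convex analysis}
Our first lemma explains why no step ever has to be rejected.

\begin{lemma}[Every step is valid]\label{lem:valid}
For all $k\ge0$, we have $Hr_k\le\frac14\lambda_k$ and $\|e^{k+1}\|\le\frac14t_kr_k$.
\end{lemma}
\begin{proof}
By~\eqref{eq:error} and~\eqref{eq:grad}, $\|e^{k+1}\|\le a_kHr_k^2$, so the second claim follows from the first. For $k=0$, we have $r_0\le\|g^0\|/\lambda_0=\lambda_0/(16H)$. Let $k\ge1$ and assume both claims for $k-1$. Put $\mM=\nabla^2f(y^k)+\lambda_k\mI$, $\delta=\lambda_k/(16H)$ and $p=\mM^{-1}(\nabla f(y^k)-g^k)$. Then
\[
r_k\le\|p\|+\frac{\|g^k\|}{\lambda_k}+\frac{\|e^k\|}{t_k}.
\]
The second term is at most $\delta$ by the choice of $\lambda_k$. The third is at most $r_{k-1}/4\le\lambda_{k-1}/(16H)\le2\delta$. It remains to prove $\|p\|\le\delta$.

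Suppose otherwise, and let $\tau=\delta/\|p\|<1$ and $\phi=\phi_{z^k}$. We have $\nabla\phi(y^k)=\mM p$ and $\phi(y^k)\le\phi_{z^k}(y^k)+\phi_{y^k}(z^k)=S_k$. By~\eqref{eq:taylor},
\[
0\le\phi(y^k-\tau p)\le S_k-\tau\ip{\mM p}{p}+\tfrac{\tau^2}2\ip{\nabla^2f(y^k)p}{p}+\tfrac H3\delta^3\le S_k-\lambda_k\delta^2+\tfrac H3\delta^3 .
\]
Thus $H^2S_k\ge15H^3\delta^3=\frac{15}{4096}\lambda_k^3>\frac1{343}\lambda_k^3$, which contradicts $\lambda_k\ge7(H^2S_k)^{1/3}$.
\end{proof}

Next comes the Lyapunov inequality. We state it for averaged function values, which keep more information than $f(x^k)$. Let $F_0=f(x^0)$ and
\begin{gather*}
F_{k+1}=(1-\theta_k)F_k+\theta_kf(z^{k+1}),\qquad G_k=F_k-f(z^{k+1})-\ip{g^{k+1}}{x^k-z^{k+1}},\\
E_k=a_k(t_k-1)G_k+\tfrac3{16}t_k^2r_k^2 .
\end{gather*}
By~\eqref{eq:geom} and convexity, $f(x^k)\le F_k$, and therefore $G_k\ge\phi_{z^{k+1}}(x^k)\ge0$.

\begin{lemma}[Energy]\label{lem:energy}
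For all $k\ge1$,
\[
f(x^k)-f^*\le\frac{R^2}{2A_k},\qquad R_k\le3R,\qquad\sum_{i<k}E_i\le\frac12R_k^2,\qquad\|v^k-x^k\|\le\frac32R_k .
\]
\end{lemma}
\begin{proof}
Fix $p\in\R^n$. We use $A_{i+1}\theta_i=a_it_i$, the identity $(t_i-1)d^i=v^{i+1}-z^{i+1}$ from~\eqref{eq:geom}, and convexity:
\begin{align*}
A_{i+1}F_{i+1}&=A_iF_i+a_if(z^{i+1})+a_i(t_i-1)\bigl(f(z^{i+1})-F_i\bigr)\\
&=A_iF_i+a_i\bigl(f(z^{i+1})+\ip{g^{i+1}}{v^{i+1}-z^{i+1}}\bigr)-a_i(t_i-1)G_i\\
&\le A_iF_i+a_if(p)+\ip{u^i-u^{i+1}}{v^{i+1}-p}-a_i(t_i-1)G_i .
\end{align*}
Since $v^{i+1}-u^i=t_is^i+e^i$, the last inner product equals
\[
\tfrac12\bigl(\|u^i-p\|^2-\|u^{i+1}-p\|^2+\|e^{i+1}\|^2-\|t_is^i+e^i\|^2\bigr).
\]
Moreover, $\|t_is^i+e^i\|^2\ge\frac12t_i^2r_i^2-\|e^i\|^2$. Summing over $i<k$, and using $e^0=0$ and $\|e^{i+1}\|\le\frac14t_ir_i$, we obtain
\begin{equation}\label{eq:energy}
A_k\bigl(F_k-f(p)\bigr)+\tfrac12\|u^k-p\|^2+\sum_{i<k}E_i\le\tfrac12\|x^0-p\|^2 .
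\end{equation}
If $f(p)\le F_k$, this gives $\|u^k-p\|\le\|x^0-p\|$ and $\|e^k\|^2\le\frac13E_{k-1}\le\frac16\|x^0-p\|^2$, so $\|v^k-p\|\le\frac32\|x^0-p\|$. The choice $p=x^*$ proves the first claim. It also proves the second, because $x^k$ is a convex combination of $v^1,\dots,v^k$. The choice $p=x^k$ proves the other two.
\end{proof}

The last bound forces $t_k$ to change slowly. As a consequence, $y^{k+1}$ always lies a little ahead of $z^{k+1}$ on the line through $x^k$ and $z^{k+1}$.

\begin{lemma}[Momentum form]\label{lem:momentum}
For all $k\ge1$, we have $t_k\ge(1-\alpha_k)t_{k+1}$ and
\[
y^{k+1}=z^{k+1}+\beta_kd^k,\qquad d^{k+1}=\kappa_kd^k+s^{k+1},\qquad v^{k+1}-x^{k+1}=\kappa_kt_{k+1}d^k,
\]
for some $\kappa_k\in[1-\frac14\theta_k,1]$ and $\beta_k\in[\frac34\theta_k,\theta_k]$.
\end{lemma}
\begin{proof}
Since $x^{k+1}-x^k=\frac{\alpha_k}{1-\alpha_k}(v^{k+1}-x^{k+1})$, Lemma~\ref{lem:energy} gives $R_{k+1}\le R_k+\frac{3\alpha_k}{2(1-\alpha_k)}R_{k+1}$. We multiply by $A_k=(1-\alpha_k)A_{k+1}$ and use $\alpha_k\le\frac1{16}$:
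\[
A_kR_k\ge\bigl(1-\tfrac52\alpha_k\bigr)A_{k+1}R_{k+1}\ge(1-\alpha_k)^{7/2}A_{k+1}R_{k+1}.
\]
Hence $t_k\ge(1-\alpha_k)t_{k+1}$. Set $\kappa_k=(1-\alpha_k)t_k/t_{k+1}$ and $\beta_k=\kappa_k+\theta_k-1$. Then $1\ge\kappa_k\ge1-2\alpha_k\ge1-\frac14\theta_k$. By~\eqref{eq:geom}, $v^{k+1}-x^{k+1}=(t_k-\theta_k)d^k=\kappa_kt_{k+1}d^k$. Therefore $y^{k+1}=x^{k+1}+\kappa_kd^k$, which yields the two remaining identities.
\end{proof}

We now turn to $S_k$. The next lemma says that a gap function that is small on a long thin triangle is also small just outside it. The length $\|d\|$ of the triangle does not enter the bound.

\begin{lemma}[Thin triangles]\label{lem:triangle}
Let $\phi$ be a gap function and $m\ge2$. If $\phi\le\Gamma$ at the points $z-d$, $z$ and $z+md+w$, then
\[
\phi(z+d)\le49\,\Gamma+H\|w\|^3 .
\]
\end{lemma}
\begin{proof}
By convexity, we may move the third point towards $z$ until $m=2$, which only shortens $w$. Let $h(\xi)=\phi(z+d+\xi w)$. Since
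\[
z+d+\tfrac12w=\tfrac12z+\tfrac12(z+2d+w),\qquad z+d+\tfrac23w=\tfrac13(z-d)+\tfrac23(z+2d+w),
\]
we have $h\le\Gamma$ at $\frac12$ and $\frac23$. Let $q$ be the second-order Taylor polynomial of $h$ at $\frac7{12}$. By~\eqref{eq:taylor}, $|h(\xi)-q(\xi)|\le\frac H3\|w\|^3|\xi-\frac7{12}|^3$. Every quadratic satisfies
\[
q(0)=28\,q(\tfrac12)-48\,q(\tfrac7{12})+21\,q(\tfrac23),
\]
and $q(\frac7{12})=h(\frac7{12})\ge0$. Therefore $h(0)\le49\,\Gamma+\frac{49+343}{1728}\cdot\frac H3\|w\|^3$.
\end{proof}

To measure how far the iterates have advanced, we use the clock $T_k=\sum_{i=1}^{k-1}\theta_i$. After five units of this clock, a later Newton point can serve as the third vertex of the triangle.

\begin{lemma}[Later iterations pay for curvature]\label{lem:curv}
Let $k\ge2$. Then
\begin{equation}\label{eq:crude}
S_k\lesssim G_{k-1}+H\|d^{k-1}\|^3 .
\end{equation}
Moreover, for every $j$ with $5\le T_j-T_{k-1}\le7$,
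\begin{equation}\label{eq:fine}
S_k\lesssim G_j+H\Bigl(\sum_{i=k}^jr_i\Bigr)^3 .
\end{equation}
\end{lemma}
\begin{proof}
Write $z=z^k$, $d=d^{k-1}$ and $\beta=\beta_{k-1}\le\theta_{k-1}\le\frac12$. Then $x^{k-1}=z-d$ and $y^k=z+\beta d$. For any gap function $\phi$, convexity and nonnegativity give $(1-\beta)\ip{\nabla\phi(y^k)}{d}\le\phi(z+d)$ and $-\ip{\nabla\phi(z)}{d}\le\phi(z-d)$. Hence
\begin{equation}\label{eq:S}
S_k=\beta\ip{\nabla\phi(y^k)-\nabla\phi(z)}{d}\le\theta_{k-1}\bigl(2\phi(z+d)+\phi(z-d)\bigr).
\end{equation}
For $\phi=\phi_z$, we have $\phi(z-d)\le G_{k-1}$, and~\eqref{eq:taylor} gives $\phi(z+d)\le\phi(z-d)+\frac23H\|d\|^3$. This proves~\eqref{eq:crude}.

For~\eqref{eq:fine}, take $\phi=\phi_{z^{j+1}}$ and $\Gamma=\phi(z-d)+\phi(z)$. We first bound $\Gamma$. The function $f-\phi$ is affine, so the numbers $\Phi_i=F_i-(f-\phi)(x^i)$ satisfy
\[
\Phi_i\ge\phi(x^i),\qquad\Phi_{i+1}=(1-\theta_i)\Phi_i+\theta_i\phi(z^{i+1}),\qquad\Phi_j=G_j .
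\]
In particular, $\Phi_k\ge\theta_{k-1}\Gamma$. Since $1-\theta\ge4^{-\theta}$ on $[0,\frac12]$, we get
\begin{equation}\label{eq:Gamma}
G_j\ge\Phi_k\prod_{i=k}^{j-1}(1-\theta_i)\ge4^{-7}\theta_{k-1}\Gamma .
\end{equation}
Next we locate $z^{j+1}$. Let $P_i=\prod_{l=k-1}^{i-1}\kappa_l$ and $\rho=\sum_{i=k}^jr_i$. By Lemma~\ref{lem:momentum}, $\|d^i-P_id\|\le\rho$ for $k-1\le i\le j$, and
\[
z^{j+1}=z+\sum_{i=k-1}^{j-1}\beta_id^i+\sum_{i=k}^js^i=z+md+w,\qquad m=\sum_{i=k-1}^{j-1}\beta_iP_i,\qquad\|w\|\le8\rho .
\]
The bounds on $\beta_i$ and $\kappa_l$ produce a telescoping sum:
\[
m\ge\sum_{i=k-1}^{j-1}\frac{3\theta_i}4\prod_{l=k-1}^{i-1}\Bigl(1-\frac{\theta_l}4\Bigr)=3\Bigl(1-\prod_{l=k-1}^{j-1}\Bigl(1-\frac{\theta_l}4\Bigr)\Bigr)\ge3(1-e^{-5/4})>2 .
\]
As $\phi(z^{j+1})=0$, Lemma~\ref{lem:triangle} applies. With~\eqref{eq:S} and~\eqref{eq:Gamma}, it gives
\[
S_k\le\theta_{k-1}\bigl(99\,\Gamma+2H\|w\|^3\bigr)\le99\cdot4^7G_j+512H\rho^3.\qedhere
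\]
\end{proof}

To add up these estimates, we make them dimensionless. Define
\[
\sigma_k=\lambda_k\theta_k=\frac{t_k^2}{A_{k+1}},\qquad\hat r_k=\frac{Hr_k}{\sigma_k},\qquad\hat G_k=\frac{H^2G_k}{\sigma_k^3},\qquad Y_k=t_k+\log\frac{A_k}{A_1}.
\]

\begin{lemma}[Budgets]\label{lem:budget}
For all $K\ge2$, we have $T_K\lesssim Y_K$ and $\sum_{k=1}^{K-1}\bigl(\theta_k\hat G_k+\hat r_k^2\bigr)\lesssim Y_K$.
\end{lemma}
\begin{proof}
For $1\le k<K$, we have $\theta_k\le\bigl(8+(HR_KA_{k+1})^{2/7}\bigr)(A_{k+1}-A_k)/A_{k+1}$. Comparison with an integral gives $T_K\le8\log(A_K/A_1)+\frac72(HA_KR_K)^{2/7}\le8Y_K$.

For the second claim, note that $a_kt_k=t_k^2\theta_k/\sigma_k$ and $t_k-1\ge\frac78t_k$. Using also $t_k\ge\frac{15}{16}t_{k+1}$ and the definition of $t_{k+1}$, we get
\[
\theta_k\hat G_k+\hat r_k^2\lesssim\frac{H^2E_k}{t_k^2\sigma_k^2}=\frac{(HA_{k+1})^2E_k}{t_k^6}\lesssim(HA_K)^{2/7}\frac{E_k}{R_{k+1}^{12/7}} .
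\]
Let $B_k=\sum_{i\le k}E_i>0$. By Lemma~\ref{lem:energy}, $B_k\le R_{k+1}^2$, so
\[
\sum_{k=1}^{K-1}\frac{E_k}{R_{k+1}^{12/7}}\le\sum_{k=1}^{K-1}\frac{B_k-B_{k-1}}{B_k^{6/7}}\le7B_{K-1}^{1/7}\le7R_K^{2/7}.
\]
Finally, $(HA_KR_K)^{2/7}\le Y_K$.
\end{proof}

We can now count iterations. At each of them, $\lambda_k$ either shrinks by a constant factor or is explained by quantities that the budgets control.

\begin{lemma}[Growth]\label{lem:growth}
There is an absolute constant $C_0$ such that $K\le C_0Y_K$ for all $K\ge1$.
\end{lemma}
\begin{proof}
Since $Y_1\ge8$, we may assume $K\ge2$.

\emph{Step 1: a recursion for $\lambda_k$.} By~\eqref{eq:error}, $a_{k-1}g^k=e^k-e^{k-1}-t_{k-1}s^{k-1}$. For $k\ge2$, Lemma~\ref{lem:valid} thus gives $\|g^k\|\le\frac54\lambda_{k-1}(r_{k-1}+r_{k-2})$, and the AM--GM inequality gives
\[
4\sqrt{H\|g^k\|}\le\tfrac12\lambda_{k-1}+10H(r_{k-1}+r_{k-2}).
\]
Consequently, $\lambda_k/\lambda_{k-1}\le\frac12+U_k$, where
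\[
U_k=\frac{10H(r_{k-1}+r_{k-2})}{\lambda_{k-1}}+\frac{2t_k^2}{A_k\lambda_{k-1}}+7\theta_{k-1}\hat S_k^{1/3},\qquad\hat S_k=\frac{H^2S_k}{\sigma_{k-1}^3}.
\]
For $k=1$, we have $S_1=0$ and $H\|g^1\|\le\frac54\lambda_0Hr_0\le\frac5{16}\lambda_0^2$, so the last term in $\lambda_1$ is the largest: $\lambda_1=2t_1^2/A_1$. Since $\lambda_K\ge2t_1^2/A_K$, summing $\log(\lambda_k/\lambda_{k-1})\le U_k-\frac12$ yields
\begin{equation}\label{eq:count}
\frac{K-1}2\le\log\frac{A_K}{A_1}+\sum_{k=2}^KU_k .
\end{equation}

\emph{Step 2: the first two terms of $U_k$.} Let $Q=\sum_{i=1}^{K-1}\hat r_i$. We have $\lambda_{k-1}\ge\frac12\lambda_{k-2}$, $Hr_0/\lambda_0\le\frac14$ and $Hr_i/\lambda_i=\theta_i\hat r_i\le\hat r_i$. Hence the first terms sum to $\cO(1+Q)$. The second term equals $2(t_k/t_{k-1})^2\theta_{k-1}\le4\theta_{k-1}$, so these terms sum to $\cO(Y_K)$.

\emph{Step 3: curvature at early indices.} Call $k\in\{2,\dots,K\}$ \emph{early} if $T_K-T_{k-1}>7$, and \emph{late} otherwise. For an early $k$, let
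\[
I_k=\{i\ge k:\ T_i-T_{k-1}\le7\}\subseteq\{k,\dots,K-1\}.
\]
The increments of the clock are at most $\frac12$, so the indices $j\in I_k$ with $T_j-T_{k-1}\ge5$ have total weight $\sum\theta_j\ge1$. One of them therefore satisfies $\hat G_j\le\sum_{i\in I_k}\theta_i\hat G_i$. For $i\in I_k$, Lemma~\ref{lem:momentum} gives
\[
\frac{t_{k-1}}{t_i}\ge\prod_{l=k-1}^{i-1}\Bigl(1-\frac{\theta_l}8\Bigr)\ge\frac18,
\]
and hence $\sigma_i\le64\sigma_{k-1}$. By~\eqref{eq:fine},
\[
\hat S_k^{1/3}\lesssim\hat G_j^{1/3}+\sum_{i\in I_k}\hat r_i\le1+\sum_{i\in I_k}\bigl(\theta_i\hat G_i+\hat r_i\bigr).
\]
For a fixed $i$, the indices $k$ with $i\in I_k$ have total weight $\sum\theta_{k-1}\le7$. We exchange the order of summation and apply Lemma~\ref{lem:budget}:
\[
\sum_{k\text{ early}}\theta_{k-1}\hat S_k^{1/3}\lesssim T_K+\sum_{i=1}^{K-1}\bigl(\theta_i\hat G_i+\hat r_i\bigr)\lesssim Y_K+Q .
\]

\emph{Step 4: curvature at late indices.} By Lemmas~\ref{lem:energy} and~\ref{lem:momentum}, $\|d^{k-1}\|\lesssim R_k/t_k$ and $t_k^2/A_k\lesssim\sigma_{k-1}$. Therefore $H\|d^{k-1}\|/\sigma_{k-1}\lesssim HA_kR_k/t_k^3\le t_k^{1/2}\le t_K$, and~\eqref{eq:crude} gives $\hat S_k^{1/3}\lesssim\hat G_{k-1}+t_K$. The late indices have total weight $\sum\theta_{k-1}\le7$, so Lemma~\ref{lem:budget} shows that $\sum_{k\text{ late}}\theta_{k-1}\hat S_k^{1/3}\lesssim Y_K$.

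\emph{Step 5: conclusion.} By the Cauchy--Schwarz inequality and Lemma~\ref{lem:budget}, $Q\lesssim\sqrt{KY_K}$. Substituting all the bounds into~\eqref{eq:count} gives $K\lesssim Y_K+\sqrt{KY_K}$, which implies $K\lesssim Y_K$.
\end{proof}

The main result follows by combining this growth with the energy bound.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, under Assumption~\ref{as}, the iterates of Algorithm~\ref{alg} satisfy, for all $k\ge1$,
\[
f(x^k)-f^*\le C\left(\frac{HR^3}{k^{7/2}}+\lambda_0R^2e^{-k/C}\right),\qquad\lambda_0=4\sqrt{H\|\nabla f(x^0)\|}.
\]
If a bound $\bar R\ge R$ is known and the first iteration uses $\lambda_0=5H\bar R$ instead, then $f(x^k)-f^*=\cO(H\bar R^3/k^{7/2})$ for all $k\ge1$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:energy} and~\ref{lem:growth},
\[
k/C_0\le(3HA_kR)^{2/7}+\bigl(8+\log(\lambda_0A_k)\bigr).
\]
One of the two summands is at least $k/(2C_0)$. Hence either $1/A_k\le3HR\,(2C_0/k)^{7/2}$ or $1/A_k\le\lambda_0e^{8-k/(2C_0)}$. The first claim now follows from $f(x^k)-f^*\le R^2/(2A_k)$.

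The lemmas use the value of $\lambda_0$ only through the inequality $Hr_0\le\frac14\lambda_0$. By~\eqref{eq:grad}, $\|\nabla f(x^0)-\nabla^2f(x^0)(x^0-x^*)\|\le HR^2$, so $r_0\le R+HR^2/\lambda_0$. For $\lambda_0=5H\bar R$, this is at most $\frac65\bar R\le\lambda_0/(4H)$. Thus the same bound holds with this $\lambda_0$, and it implies the second claim.
\end{proof}

Each iteration queries $f$ at two points, so Theorem~\ref{th:main} matches the lower bound of~\cite{ASS} up to an absolute constant. The exponential term has a counterpart in~\cite{M} and accounts for a large initial gradient. It is dominated by the first term after $\cO\bigl(\log(2+\|\nabla f(x^0)\|/(HR^2))\bigr)$ iterations.

\subsection{Unknown smoothness constant}
The two facts behind Theorem~\ref{th:main} can be checked while the method runs. This suggests a restart scheme. Given $H_0>0$, for $j=0,1,\dots$ we run Algorithm~\ref{alg} from $x^0$ with $H_j=2^jH_0$ in place of $H$. We abandon run $j$ as soon as some $k\ge1$ violates one of the conditions
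\begin{equation}\label{eq:tests}
\|e^k\|\le\tfrac14t_{k-1}r_{k-1},\qquad k\le C_0Y_k,
\end{equation}
where $C_0$ is the absolute constant of Lemma~\ref{lem:growth}.

\begin{theorem}\label{th:adaptive}
Let Assumption~\ref{as} hold and $\bar H=\max\{H_0,2H\}$. The scheme restarts at most $\log_2(\bar H/H_0)$ times. For every $\varepsilon>0$, it produces a point $x$ with $f(x)-f^*\le\varepsilon$ after solving
\[
\cO\left(\Bigl(\frac{\bar HR^3}{\varepsilon}\Bigr)^{2/7}+\log\frac{2\bar H}{H_0}\cdot\log\Bigl(2+\frac{R^2\sqrt{\bar H\|\nabla f(x^0)\|}}{\varepsilon}\Bigr)\right)
\]
linear systems in total.
\end{theorem}
The proof is in the appendix. Note that the number of restarts does not depend on the target accuracy.

\subsection{A lower bound without momentum}
One may hope to get the optimal rate from~\eqref{eq:lm} itself by a better choice of $\lambda_k$. This is impossible already in dimension one.

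\begin{theorem}\label{th:lower}
Let $H,\bar R>0$ and $N\ge1$. Consider iteration~\eqref{eq:lm}, where $\lambda_k\ge0$ is any deterministic function of $H,\bar R,N$, the points $x^0,\dots,x^k$ and the values of $f,\nabla f,\nabla^2f$ at these points. There is a function $f\colon\R\to\R$ that satisfies Assumption~\ref{as} with $|x^0-x^*|\le\bar R$ and
\[
\min_{k\le N}f(x^k)-f^*\ge\frac{H\bar R^3}{108N^3}.
\]
\end{theorem}
The construction places a narrow bump of curvature at every iterate, in the spirit of the one-dimensional examples of~\cite{CGT}. We give it in the appendix.

\section{Practical considerations}\label{sec:practice}
An iteration of Algorithm~\ref{alg} evaluates the Hessian at $y^k$ and the gradients at $y^k$ and $z^{k+1}$, and solves one positive definite system. It uses no function values, and the remaining work is $\cO(n)$.

Our results are theoretical, and we report no experiments. The constants $C$ and $C_0$ that come out of the proofs are very large, and we have not tried to optimize them. This affects only the guarantee of Algorithm~\ref{alg}, but it affects the restart scheme directly, since $C_0$ appears in~\eqref{eq:tests}. We also do not prove local superlinear convergence, which the method of~\cite{M} has on strongly convex problems.

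\section{Conclusion}
We showed that the optimal global rate for convex functions with Lipschitz Hessians requires neither a nonlinear subproblem nor a search: an explicit regularization and one linear system per iteration suffice. Two questions remain open. The first is whether the optimal rate can be reached in closed form with a single gradient per iteration. The second is the best rate of iteration~\eqref{eq:lm}, whose exponent lies between $2$ and $3$ by~\cite{M} and Theorem~\ref{th:lower}.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{th:adaptive}}
\begin{proof}
If $H_j\ge H$, then Assumption~\ref{as} holds with the constant $H_j$. By Lemmas~\ref{lem:valid} and~\ref{lem:growth}, run $j$ is then never abandoned. Hence every run has $H_j\le\bar H$, and there are at most $\log_2(\bar H/H_0)$ restarts.

Consider any run $j$, and suppose that~\eqref{eq:tests} holds up to index $k$. The proof of Lemma~\ref{lem:energy} uses smoothness only through the first condition in~\eqref{eq:tests}. Therefore $R_k\le3R$ and $f(x^k)-f^*\le R^2/(2A_k)$, even if $H_j<H$. If $f(x^k)-f^*>\varepsilon$, then $A_k<R^2/(2\varepsilon)$, and the second condition gives
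\[
k+1\lesssim\Bigl(\frac{H_jR^3}{\varepsilon}\Bigr)^{2/7}+\log\Bigl(2+\frac{R^2\sqrt{\bar H\|\nabla f(x^0)\|}}{\varepsilon}\Bigr).
\]
Within this many iterations, run $j$ either is abandoned or produces the required point. It remains to sum over the runs, where the first terms form a geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
\begin{proof}
By translation, assume $x^0=0$. Set
\[
L=2H,\qquad\ell=\frac{\bar R}3,\qquad\nu=\frac{L\ell}{4N^2},\qquad\gamma=\frac{4N\nu^2}L=\frac{L\ell^2}{4N^3},\qquad b(x)=\max\{\nu-L|x|,0\}.
\]
Given points $0=x^0<\dots<x^N\le\ell$, define $f$ by $f(0)=0$, $f'(0)=-\gamma$ and
\[
f''(x)=\max\bigl\{b(x-x^0),\dots,b(x-x^N),\ L(x-2\ell)\bigr\}.
\]
The function $f''$ is nonnegative and $L$-Lipschitz, so $f$ is convex and satisfies~\eqref{eq:grad}. Each bump has integral $\nu^2/L$, and $(N+1)\nu^2/L\le\gamma/2$. Hence $-\gamma\le f'\le-\gamma/2$ on $[0,2\ell]$. Also, $f'(3\ell)\ge-\gamma+L\ell^2/2>0$, so $f$ has a minimizer in $[2\ell,3\ell]$.

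We now choose the points so that they are the iterates of the method. If $x\le x^k\le x^i$, then $b(x-x^i)\le b(x-x^k)$. Thus, on $[0,x^k]$, we have $f''(x)=\max_{i\le k}b(x-x^i)$, whatever the later points are. The values of $f,f',f''$ at $x^0,\dots,x^k$, and with them $\lambda_k$, are therefore determined by $x^0,\dots,x^k$. We may then define $x^{k+1}$ by~\eqref{eq:lm}. Since $f''(x^k)=\nu$,
\[
0<x^{k+1}-x^k=\frac{-f'(x^k)}{\nu+\lambda_k}\le\frac\gamma\nu=\frac\ell N .
\]
By induction, the points increase and stay in $[0,\ell]$, as required. For every $k\le N$, we conclude that
\[
f(x^k)-f^*\ge f(x^k)-f(2\ell)\ge\frac{\gamma\ell}2=\frac{H\bar R^3}{108N^3}.\qedhere
\]
\end{proof}

\end{document}
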